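\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmIntro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\e}{\epsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Small boundaries and uniform property $\Gamma$ without tilings]{Small Boundaries and Uniform Property $\Gamma$ without Tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

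\begin{abstract}
We give a short, self-contained proof that a free action $G\curvearrowright X$ of a countably infinite amenable group on a compact metric space has the small boundary property exactly when the pair $(C(X)\subseteq C(X)\rtimes G)$ has uniform property $\Gamma$. One implication was first proved by Kerr and Szab\'o, and the other by Kopsacheilis, Liao, Tikuisis and Vaccaro and, independently, by Elliott and Niu. For the first, we replace towers and Ornstein--Weiss tilings with a greedy choice of signs. For the second, we read off neighbourhoods with null boundary directly from the projections given by property $\Gamma$. The equivalence with complemented partitions of unity is recovered as a consequence.
\end{abstract}

\maketitle

\section{Introduction}

Several regularity conditions from the classification theory of $C^*$-algebras have counterparts for actions of amenable groups on compact spaces \cite{Kerr,KerrSzabo}. This paper concerns a case in which the correspondence is exact. On the dynamical side is the \emph{small boundary property} \cite{ShubWeiss,LW}, which asks for a basis of open sets whose boundaries are null for all invariant measures. On the algebraic side is \emph{uniform property $\Gamma$} \cite{CETWW}, which asks for approximately central projections dividing all traces evenly. In its version for the pair $(C(X)\subseteq C(X)\rtimes_\alpha G)$, the projections must come from $C(X)$.

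Kerr and Szab\'o derived the second condition from the first. They show, by means of a zero-dimensional extension and Ornstein--Weiss tiling, that the small boundary property gives almost finiteness in measure \cite[Theorem~5.6]{KerrSzabo}, and they build the projections from the resulting towers \cite[Theorem~9.4, Remark~9.6]{KerrSzabo}. Two proofs of the converse followed. That of Kopsacheilis, Liao, Tikuisis and Vaccaro \cite{KLTV} establishes a weak form of \emph{complemented partitions of unity} (CPoU), upgrades it to CPoU by a maximality argument, and then verifies a criterion for small boundaries from \cite{KerrSzabo}. That of Elliott and Niu \cite[Sections~2 and~3]{EN} is more direct. They use a general position lemma to perturb a function in $2$-norm so that its zero set is small, correct this to a uniform perturbation, and finish with the Baire category theorem.

Our aim is to prove both implications from the definitions, using only textbook facts.

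\begin{thmIntro}[Theorem~\ref{thm:main}]\label{thm:intro}
For a free action $\alpha$ of a countably infinite discrete amenable group $G$ on a compact metric space $X$, the following conditions are equivalent:
\begin{enumerate}
\item\label{intro:sbp} the small boundary property for $\alpha$;
\item\label{intro:gamma} uniform property $\Gamma$ for $(C(X)\subseteq C(X)\rtimes_\alpha G)$.
\end{enumerate}
\end{thmIntro}

The version in \cite[Theorem~5.4]{KLTV} lists CPoU as a third equivalent condition. Our proof of Theorem~\ref{thm:intro} does not involve CPoU, but we deduce this addition in Corollary~\ref{cor:cpou}.

The implication \ref{intro:gamma}$\Rightarrow$\ref{intro:sbp} takes half a page (Proposition~\ref{prop:sbp}). Given a Urysohn function $f$ for two disjoint closed sets, and projections $q_1,\dots,q_k$ from property $\Gamma$, we cut $X$ where $f$ crosses a lift of $\sum_i iq_i$. This enlarges the two sets until the gap between them has measure $O(1/k)$, and repeating the step closes the gap. The idea of making a different cut on each $q_i$ is not new: it underlies Elliott and Niu's proof, and also the tracial projectionization lemma \cite[Lemma~2.4]{CETWW}. In the present form it needs no general position lemma, no passage between norms, no category argument, and no auxiliary characterization of the small boundary property.

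The larger saving is in \ref{intro:sbp}$\Rightarrow$\ref{intro:gamma}, where the method changes altogether. Put independent random signs on the points of an orbit, and colour $x$ by the Gaussian quantile containing the normalized sum of the signs over $Fx$, where $F$ is a F{\o}lner set. The $k$ colours are almost equally likely, neighbouring points usually share a colour, and distant points are coloured independently. Lemma~\ref{lem:signs} then replaces the random signs by a single function $X\to\{\pm1\}$, whose level sets have small boundary, and which does at least as well for \emph{all} invariant measures at once. No tower or tiling is constructed.

Both ingredients have precedents. Producing almost invariant sets in a Bernoulli shift from the central limit theorem is a known device; see Kechris and Tsankov \cite{KT}. The transfer of Bernoulli statistics to a free action is, for one measure, the theorem of Ab\'ert and Weiss \cite{AW}, of which Bernshteyn has given pointwise versions \cite{Bernshteyn}. Lemma~\ref{lem:signs} is the method of conditional expectations, applied to one well-separated set at a time as in distributed computing (see \cite[Section~2]{Harris} and \cite[Lemma~3.4]{GK}). What we add is the observation that the choices made by this method do not depend on the invariant measure, which is the uniformity that property $\Gamma$ demands.

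Two recent papers are related to ours. Elliott and Niu \cite{EN2} use small boundaries to round Reiter kernels deterministically, as a step towards a uniform Connes--Feldman--Weiss theorem. Lu \cite{Lu} proves the analogue of Theorem~\ref{thm:intro} for minimal principal amenable groupoids, using almost finiteness of a zero-dimensional extension in one direction and CPoU in the other. We treat only group actions.

\subsection*{Summary of the paper}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:defs} recalls the two properties and obtains small boundaries from property $\Gamma$. Section~\ref{sec:partitions} constructs the partitions needed for the converse. Theorem~\ref{thm:intro} and the statement about CPoU are deduced in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\alpha$ is an action of a countably infinite discrete amenable group $G$, with identity $e$, on a nonempty compact metric space $X$. We write $gx$ for $\alpha_g(x)$ and $f\circ g$ for the function $x\mapsto f(gx)$. The indicator of a condition $P$ is $\one[P]$. Fix a right F{\o}lner sequence, that is, nonempty finite sets $F_n\subseteq G$ with
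\[
|F_ns\triangle F_n|/|F_n|\to0,\qquad s\in G.
\]
As $G$ is infinite, $|F_n|\to\infty$. The set $M_G(X)$ of invariant Borel probability measures is nonempty and weak$^*$ compact.

Put $D\coloneqq C(X)$ and $A\coloneqq C(X)\rtimes_\alpha G$, with canonical unitaries $u_g$ satisfying $u_g^*fu_g=f\circ g$ for $f\in D$. Let $T(A)$ be the set of tracial states of $A$. Each $\tau\in T(A)$ restricts on $D$ to a measure $\mu_\tau\in M_G(X)$. Every invariant measure arises in this way, as one sees by composing it with the canonical expectation $A\to D$. Consequently the two seminorms
\[
\|a\|_2\coloneqq\sup_{\tau\in T(A)}\tau(a^*a)^{1/2},\qquad
\|f\|_2\coloneqq\sup_{\mu\in M_G(X)}\Big(\int|f|^2\,d\mu\Big)^{1/2},
\]
defined on $A$ and on bounded Borel functions respectively, agree on $D$.

Fix a free ultrafilter $\cU$ on $\N$. The \emph{uniform tracial ultrapower} is
\[
A^\cU\coloneqq\ell^\infty(A)/\{(a_n)_n:\lim_{n\to\cU}\|a_n\|_2=0\}.
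\]
It carries the norm $\|(a_n)_n\|_2\coloneqq\lim_{n\to\cU}\|a_n\|_2$. A sequence $(\tau_n)_n$ in $T(A)$ defines a \emph{limit trace} $(a_n)_n\mapsto\lim_{n\to\cU}\tau_n(a_n)$, and $T_\cU(A)$ denotes the set of these. Elements of $A$ are viewed in $A^\cU$ as constant sequences, and $S'$ is the commutant of a set $S$ in $A^\cU$. As in \cite{KLTV}, we write $\kappa(D^\cU)$ for the image of $\ell^\infty(D)$ in $A^\cU$. This is an abelian $C^*$-subalgebra containing the unit.

\section{The small boundary property and uniform property \texorpdfstring{$\Gamma$}{Gamma}}\label{sec:defs}

\subsection{The small boundary property}

Let $\cB$ be the family of Borel sets $B\subseteq X$ with $\mu(\partial B)=0$ for every $\mu\in M_G(X)$.

\begin{defn}
The action $\alpha$ has the \emph{small boundary property} if the open sets in $\cB$ form a basis of $X$.
\end{defn}

By a \emph{step function} we mean a function on $X$ with finitely many values, all of whose level sets lie in $\cB$. The family $\cB$ is closed under complements, finite unions and translations. Hence any function of finitely many translates of step functions is again a step function, a fact we use without comment.

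\begin{lemma}\label{lem:step}
\leavevmode
\begin{enumerate}
\item\label{step:cont} For $B\in\cB$ and $\e>0$ there is a continuous $f\colon X\to[0,1]$ with $\|f-\one_B\|_2<\e$.
\item\label{step:part} If $\alpha$ has the small boundary property, then $X$ has finite partitions into members of $\cB$ of arbitrarily small diameter. In particular, every continuous function is then a uniform limit of step functions.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{step:cont} We may assume $B\neq\emptyset$. Let $f_n\coloneqq\max\{0,1-n\operatorname{dist}(\cdot,B)\}$, so that $0\le f_n-\one_B\le1$. Since $B\in\cB$, the functions $\mu\mapsto\int(f_n-\one_B)\,d\mu$ on $M_G(X)$ decrease to $0$, and they are continuous by the portmanteau theorem. By Dini's theorem they converge uniformly.

\ref{step:part} Cover $X$ by finitely many small open sets in $\cB$, and remove from each the union of its predecessors.
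\end{proof}

\subsection{Uniform property \texorpdfstring{$\Gamma$}{Gamma}}

\begin{defn}[{\cite[Definition~3.5]{KLTV}}]
The pair $(D\subseteq A)$ has \emph{uniform property $\Gamma$} if for each $k\in\N$ there are projections $q_1,\dots,q_k\in\kappa(D^\cU)\cap A'$ with sum $1$ such that
\begin{equation}\label{eq:gamma}
\tau(q_ia)=\tfrac1k\tau(a),\qquad\tau\in T_\cU(A),\ a\in D,\ i=1,\dots,k.
\end{equation}
\end{defn}

Such projections clearly satisfy the hypothesis of the next proposition, with $1/k$ in place of $2/k$. The extra room lets the proposition apply to CPoU as well.

\begin{prop}\label{prop:sbp}
Suppose that for all $k\in\N$ and all $a_1,\dots,a_k\in D_+$ with $\sum_ia_i\le1$ there are projections $q_1,\dots,q_k\in\kappa(D^\cU)$ with sum $1$ such that
\begin{equation}\label{eq:hyp}
\sum_{i=1}^k\tau(q_ia_i)\le\frac2k,\qquad\tau\in T_\cU(A).
\end{equation}
Then $\alpha$ has the small boundary property.
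\end{prop}

\begin{proof}
Let $C_0,C_1\subseteq X$ be disjoint closed sets and let $k\in\N$. We first find disjoint closed sets $C_0',C_1'$, with $C_j$ in the interior of $C_j'$, such that
\begin{equation}\label{eq:gap}
\mu\big(X\setminus(C_0'\cup C_1')\big)\le6/k,\qquad\mu\in M_G(X).
\end{equation}
Take a continuous $f\colon X\to\R$ equal to $0$ on $C_0$ and to $k+1$ on $C_1$, and put $\varphi(t)\coloneqq\max\{0,1-|t|\}$. The functions $a_i\coloneqq\varphi(f-i)$, $1\le i\le k$, have sum at most $1$; let $q_1,\dots,q_k$ be as in \eqref{eq:hyp}. Represent $h\coloneqq\sum_iiq_i$ by continuous functions $h_n\colon X\to[1,k]$. As $\kappa(D^\cU)$ is abelian, the sequence $(\varphi(f-h_n))_n$ represents
\[
\varphi(f-h)=\sum_iq_i\,\varphi(f-i)=\sum_iq_ia_i.
\]
Apply \eqref{eq:hyp} to a limit trace whose $n$th term maximizes $\tau\mapsto\tau(\varphi(f-h_n))$ on $T(A)$. We obtain an $n$ with $\int\varphi(f-h_n)\,d\mu\le3/k$ for all $\mu\in M_G(X)$. Set
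\[
C_0'\coloneqq\{f-h_n\le-\tfrac12\},\qquad C_1'\coloneqq\{f-h_n\ge\tfrac12\}.
\]
Since $f-h_n\le-1$ on $C_0$ and $f-h_n\ge1$ on $C_1$, each $C_j$ lies in the interior of $C_j'$. Outside $C_0'\cup C_1'$ we have $\varphi(f-h_n)>\frac12$, which gives \eqref{eq:gap}.

Now let $O$ be an open neighbourhood of a point $x$. Start with $\{x\}$ and $X\setminus O$, and enlarge them in this way successively for $k=1,2,\dots$. The two increasing unions $U_0\ni x$ and $U_1\supseteq X\setminus O$ are open and disjoint, so $U_0\subseteq O$ and $\partial U_0\subseteq X\setminus(U_0\cup U_1)$. By \eqref{eq:gap}, the last set is null for every invariant measure.
\end{proof}

For the converse we need a routine passage from partitions of $X$ to projections in $A^\cU$. Given a finite set $K\subseteq G$ and $\e>0$, call a step function $\chi$ \emph{$(K,\e)$-invariant} if
\[
\mu(\{\chi\circ s\neq\chi\})<\e,\qquad s\in K,\ \mu\in M_G(X).
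\]
Only the case $S=A$ of the following lemma is used for Theorem~\ref{thm:intro}.

\begin{lemma}\label{lem:ultra}
Let $S\subseteq A^\cU$ be $\|\cdot\|_2$-separable. There are finite sets $K_n\subseteq G$ and numbers $0<\e_n<1/n$ with the following property. If $k\in\N$ and $\chi_n\colon X\to\{1,\dots,k\}$ is a $(K_n,\e_n)$-invariant step function for each $n$, then there are projections $q_1,\dots,q_k\in\kappa(D^\cU)\cap S'$ with sum $1$ such that
\begin{equation}\label{eq:ultra}
\tau(q_ia)=\lim_{n\to\cU}\int_{\{\chi_n=i\}}a\,d\mu_{\tau_n},\qquad a\in D,\ i=1,\dots,k,
\end{equation}
whenever $\tau$ is the limit trace defined by $(\tau_n)_n$.
\end{lemma}

\begin{proof}
Take a dense sequence $(b_\ell)_\ell$ in $S$. Choose representatives $(b_{\ell,n})_n$ whose terms are finite sums of elements $du_s$, with $d\in D$ and $s\in G$. For $f\in D$ we have $[f,du_s]=du_s(f\circ s-f)$. So we can choose $K_n$ and $\e_n$ such that, for $f\in D$,
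\[
\|f\circ s-f\|_2\le3\sqrt{\e_n}\ \text{ for all }s\in K_n
\quad\Longrightarrow\quad
\max_{\ell\le n}\|[f,b_{\ell,n}]\|_2<\tfrac1n.
\]
Given the $\chi_n$, Lemma~\ref{lem:step}\ref{step:cont} provides continuous $f_{i,n}\colon X\to[0,1]$ with $\|f_{i,n}-\one[\chi_n=i]\|_2<\sqrt{\e_n}$. The classes $q_i$ of the sequences $(f_{i,n})_n$ are then projections with sum $1$, and they satisfy \eqref{eq:ultra}. By the triangle inequality, $\|f_{i,n}\circ s-f_{i,n}\|_2\le3\sqrt{\e_n}$ for $s\in K_n$. Thus $q_i$ commutes with every $b_\ell$, and hence with $S$.
\end{proof}

\section{Almost invariant partitions}\label{sec:partitions}

In this section $\omega=(\omega_g)_{g\in G}$ is a family of independent signs, each equal to $\pm1$ with probability $\frac12$. The symbols $\PP$ and $\EE$ refer to $\omega$. The first lemma says that, for a cost depending on finitely many signs along an orbit, some step function is at least as cheap as random signs.

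\begin{lemma}\label{lem:signs}
Suppose that $\alpha$ is free and has the small boundary property. Let $W\subseteq G$ be finite, and let $\Phi\colon X\times\{\pm1\}^W\to\R$ be a step function of the first variable for each value of the second. Then there is a step function $\xi\colon X\to\{\pm1\}$ such that
\[
\int\Phi\big(x,(\xi(gx))_{g\in W}\big)\,d\mu(x)\le\int\EE\,\Phi(x,\omega|_W)\,d\mu(x),\qquad\mu\in M_G(X).
\]
\end{lemma}

\begin{proof}
Extend $\Phi$ to $X\times\R^W$ by
\[
\Phi(x,t)\coloneqq\sum_{v\in\{\pm1\}^W}\Phi(x,v)\prod_{g\in W}\frac{1+v_gt_g}2.
\]
This is affine in each coordinate $t_g$ separately, and $\Phi(x,0)=\EE\,\Phi(x,\omega|_W)$. For a real step function $\xi$, put $\Phi_\xi(x)\coloneqq\Phi(x,(\xi(gx))_{g\in W})$.

By freeness and compactness, the distances between $gx$ and $g'x$, for $x\in X$ and distinct $g,g'\in W$, have a positive lower bound. So Lemma~\ref{lem:step}\ref{step:part} gives a partition of $X$ into sets $V_1,\dots,V_N\in\cB$ such that, for each $x$ and $j$, at most one $g\in W$ satisfies $gx\in V_j$. Starting from $\xi=0$, we fill in signs on $V_1,\dots,V_N$ in turn without increasing any of the integrals $\int\Phi_\xi\,d\mu$. This will prove the lemma.

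Let $\xi$ be the step function obtained before stage $j$; it vanishes on $V_j$. Let $b_g(x)$ be the partial derivative $\partial\Phi/\partial t_g$ at $(x,(\xi(g'x))_{g'\in W})$. Each $b_g$ is a step function, and so is $b\coloneqq\sum_{g\in W}b_g\circ g^{-1}$. Define the step function
\[
\zeta\coloneqq\one_{V_j\cap\{b\le0\}}-\one_{V_j\cap\{b>0\}}.
\]
For each $x$, replacing $\xi$ by $\xi+\zeta$ alters at most one coordinate of $(\xi(gx))_{g\in W}$, and $\Phi$ is affine in that coordinate. Hence, for every invariant $\mu$,
\[
\int(\Phi_{\xi+\zeta}-\Phi_\xi)\,d\mu=\sum_{g\in W}\int\zeta(gx)\,b_g(x)\,d\mu(x)=\int\zeta b\,d\mu\le0.
\]
Thus $\xi+\zeta$ completes stage $j$.
\end{proof}

We now describe the random colouring. Given $k\in\N$, cut $\R$ into $k$ intervals of standard Gaussian measure $1/k$, and let $\theta\colon\R\to\{1,\dots,k\}$ equal $i$ on the $i$th interval. For a nonempty finite set $F\subseteq G$, put $\sigma_F\coloneqq|F|^{-1/2}\sum_{g\in F}\omega_g$.

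\begin{lemma}\label{lem:clt}
For $i=1,\dots,k$ and $s\in G$ we have
\[
\PP\big(\theta(\sigma_{F_n})=i\big)\to\tfrac1k
\qquad\text{and}\qquad
\PP\big(\theta(\sigma_{F_ns})\neq\theta(\sigma_{F_n})\big)\to0.
\]
\end{lemma}

\begin{proof}
By the central limit theorem, $\PP(\sigma_{F_n}\in I)$ tends to the standard Gaussian measure of $I$ for every interval $I$. This gives the first limit. For the second, let $r>0$. If $\theta(\sigma_{F_ns})\neq\theta(\sigma_{F_n})$, then either $\sigma_{F_n}$ is within $r$ of one of the $k-1$ cut points, or $|\sigma_{F_ns}-\sigma_{F_n}|>r$. The first event has limiting probability at most $kr$, since the Gaussian density is less than $\frac12$. The second has probability at most
\[
r^{-2}\,\EE(\sigma_{F_ns}-\sigma_{F_n})^2=r^{-2}\,|F_ns\triangle F_n|/|F_n|\to0.
\]
As $r$ is arbitrary, the lemma follows.
\end{proof}

\begin{prop}\label{prop:partition}
Suppose that $\alpha$ is free and has the small boundary property. Let $k\in\N$ and $\e>0$, let $K\subseteq G$ be finite, and let $\cF$ be a finite set of uniform limits of complex step functions. Then there is a $(K,\e)$-invariant step function $\chi\colon X\to\{1,\dots,k\}$ such that
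\begin{equation}\label{eq:divide}
\Big|\int_{\{\chi=i\}}a\,d\mu-\frac1k\int a\,d\mu\Big|<\e,\qquad\mu\in M_G(X),\ a\in\cF,\ i=1,\dots,k.
\end{equation}
\end{prop}

\begin{proof}
After approximating, rescaling and decreasing $\e$, we may assume that $\cF$ consists of step functions bounded by $1$. Pick $\eta>0$ with $(|K|+2k|\cF|)\eta<\e$. By Lemma~\ref{lem:clt} there is a finite set $F$ for which the identically distributed random colours $c_g\coloneqq\theta(\sigma_{Fg})$, $g\in G$, satisfy
\[
|\PP(c_g=i)-\tfrac1k|<\eta\quad(i=1,\dots,k),\qquad\PP(c_s\neq c_e)<\eta\quad(s\in K).
\]
Since $G$ is infinite, there is a finite $L\subseteq G$ with $|L|>\eta^{-2}$ such that the sets $Fl$, $l\in L$, are pairwise disjoint. For $a\in\cF$ and $i=1,\dots,k$, set
\[
Z_{a,i}(x,\omega)\coloneqq\frac1{|L|}\sum_{l\in L}a(lx)\Big(\one[c_l(\omega)=i]-\frac1k\Big).
\]
For fixed $x$, this is an average of $|L|$ independent random variables bounded by $1$, whose means have modulus less than $\eta$. Its variance is at most $1/|L|$, so $\EE|Z_{a,i}(x,\omega)|\le\eta+|L|^{-1/2}<2\eta$. Therefore the cost
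\begin{equation}\label{eq:cost}
\Phi(x,\omega)\coloneqq\sum_{s\in K}\one[c_s(\omega)\neq c_e(\omega)]+\sum_{a\in\cF}\sum_{i=1}^k|Z_{a,i}(x,\omega)|
\end{equation}
satisfies $\EE\,\Phi(x,\omega)<\e$ for all $x$. It is a step function of $x$, and it involves only the signs indexed by $W\coloneqq F\cup FK\cup FL$. By Lemma~\ref{lem:signs} there is a step function $\xi\colon X\to\{\pm1\}$ such that, writing $\omega^x\coloneqq(\xi(gx))_{g\in G}$,
\[
\int\Phi(x,\omega^x)\,d\mu(x)<\e,\qquad\mu\in M_G(X).
\]
The terms of \eqref{eq:cost} are nonnegative, so each obeys the same bound.

Define the step function
\[
\chi(x)\coloneqq\theta\Big(|F|^{-1/2}\sum_{g\in F}\xi(gx)\Big),
\]
and note that $\chi(gx)=c_g(\omega^x)$ for all $g\in G$. The bound for the terms indexed by $K$ says that $\chi$ is $(K,\e)$-invariant. The bound for the other terms gives \eqref{eq:divide}, because by invariance of $\mu$
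\[
\int Z_{a,i}(x,\omega^x)\,d\mu(x)=\int a\,\Big(\one[\chi=i]-\frac1k\Big)\,d\mu.\qedhere
\]
\end{proof}

\section{Main result and consequences}\label{sec:main}

\begin{thm}\label{thm:main}
Suppose that $\alpha$ is free. Then $\alpha$ has the small boundary property if and only if $(D\subseteq A)$ has uniform property $\Gamma$.
\end{thm}

\begin{proof}
If $q_1,\dots,q_k$ satisfy \eqref{eq:gamma}, and $a_1,\dots,a_k\in D_+$ have sum at most $1$, then $\sum_i\tau(q_ia_i)=\frac1k\tau(\sum_ia_i)\le\frac1k$. So uniform property $\Gamma$ implies the small boundary property by Proposition~\ref{prop:sbp}.

Conversely, assume the small boundary property and fix $k\in\N$. Take $K_n$ and $\e_n$ from Lemma~\ref{lem:ultra} for $S=A$, and take increasing finite sets $\cF_n\subseteq D$ with norm-dense union. By Lemma~\ref{lem:step}\ref{step:part}, Proposition~\ref{prop:partition} applies to $k$, $\e_n$, $K_n$ and $\cF_n$; call the resulting function $\chi_n$. Lemma~\ref{lem:ultra} now gives projections $q_1,\dots,q_k\in\kappa(D^\cU)\cap A'$ with sum $1$. By \eqref{eq:ultra} and \eqref{eq:divide} they satisfy \eqref{eq:gamma} for $a\in\bigcup_n\cF_n$, and hence for all $a\in D$.
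\end{proof}

\subsection{Complemented partitions of unity}

The proof of Theorem~\ref{thm:intro} is complete. We finish by showing that the same two propositions give the remaining condition of \cite[Theorem~5.4]{KLTV}.

\begin{defn}[{\cite[Definition~4.1]{KLTV}}]
The pair $(D\subseteq A)$ has \emph{CPoU} if the following holds. Given a $\|\cdot\|_2$-separable set $S\subseteq A^\cU$, elements $a_1,\dots,a_k\in D_+$ and a number
\begin{equation}\label{eq:delta}
\delta>\sup_{\tau\in T(A)}\min_i\tau(a_i),
\end{equation}
there are projections $p_1,\dots,p_k\in\kappa(D^\cU)\cap S'$ with sum $1$ such that $\tau(p_ia_i)\le\delta\tau(p_i)$ for all $i$ and all $\tau\in T_\cU(A)$.
\end{defn}

The F{\o}lner averaging in the next proof follows the idea of \cite[Theorem~5.1]{KLTV}. A sorting step then takes the place of projectionization and the maximality argument.

\begin{cor}\label{cor:cpou}
Suppose that $\alpha$ is free. Then $\alpha$ has the small boundary property if and only if $(D\subseteq A)$ has CPoU.
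\end{cor}

\begin{proof}
Assume CPoU. If $a_1,\dots,a_k\in D_+$ have sum at most $1$, then \eqref{eq:delta} holds with $\delta=2/k$, and the resulting projections satisfy \eqref{eq:hyp}. So Proposition~\ref{prop:sbp} gives the small boundary property.

Conversely, assume the small boundary property, and let $a_1,\dots,a_k$ and $\delta$ satisfy \eqref{eq:delta}. By Lemma~\ref{lem:ultra}, it suffices to find, for each finite $K\subseteq G$ and $\e>0$, a $(K,\e)$-invariant step function $\pi\colon X\to\{1,\dots,k\}$ with
\begin{equation}\label{eq:goal}
\int_{\{\pi=i\}}(a_i-\delta)\,d\mu\le\e,\qquad\mu\in M_G(X),\ i=1,\dots,k.
\end{equation}

For all large $n$, the set $H\coloneqq F_n$ has the property that the open sets
\[
O_i\coloneqq\Big\{x\in X:\frac1{|H|}\sum_{h\in H}a_i(h^{-1}x)<\delta\Big\},\qquad i=1,\dots,k,
\]
cover $X$. Otherwise there would be uncovered points $x_n$ for infinitely many $n$, and a weak$^*$ cluster point $\mu$ of the uniform measures on the sets $F_n^{-1}x_n$ would be invariant with $\int a_i\,d\mu\ge\delta$ for all $i$, contrary to \eqref{eq:delta}. Fix such an $H$, of cardinality $m$ say, with $k|Hs\triangle H|\le\e m/3$ for $s\in K$. By Lemma~\ref{lem:step}\ref{step:part} and the Lebesgue number lemma, there is a step function $\iota\colon X\to\{1,\dots,k\}$ with $x\in O_{\iota(x)}$ for all $x$.

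Let $r_1(x)\le\dots\le r_m(x)$ be the numbers $\iota(hx)$, $h\in H$, sorted with multiplicity. Each $r_j$ is a step function. For invariant $\mu$,
\begin{equation}\label{eq:sorted}
\sum_{j=1}^m\int_{\{r_j=i\}}(a_i-\delta)\,d\mu
=\int_{\{\iota=i\}}\sum_{h\in H}\big(a_i(h^{-1}x)-\delta\big)\,d\mu(x)\le0.
\end{equation}
Moreover, $r_j(x)\le i$ exactly when $j\le|\{h\in H:\iota(hx)\le i\}|$, and each of these $k$ cardinalities changes by at most $|Hs\triangle H|$ when $x$ is replaced by $sx$. Hence
\begin{equation}\label{eq:stable}
\frac1m\sum_{j=1}^m\one[r_j\circ s\neq r_j]\le\frac\e3,\qquad s\in K.
\end{equation}

Apply Proposition~\ref{prop:partition} with $m$ colours, tolerance $\e/(3m)$, the set $K$, and all the functions $(a_i-\delta)\one[r_j=i]$ and $\one[r_j\circ s\neq r_j]$, $s\in K$. This gives $\chi\colon X\to\{1,\dots,m\}$, and we put $\pi(x)\coloneqq r_{\chi(x)}(x)$. By \eqref{eq:divide} and \eqref{eq:sorted},
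\[
\int_{\{\pi=i\}}(a_i-\delta)\,d\mu=\sum_{j=1}^m\int_{\{\chi=j\}}(a_i-\delta)\one[r_j=i]\,d\mu\le\frac\e3,
\]
which gives \eqref{eq:goal}. Finally, for $s\in K$, \eqref{eq:divide} and \eqref{eq:stable} yield
\begin{align*}
\mu(\{\pi\circ s\neq\pi\})
&\le\mu(\{\chi\circ s\neq\chi\})+\sum_{j=1}^m\int_{\{\chi=j\}}\one[r_j\circ s\neq r_j]\,d\mu\\
&<\frac\e{3m}+\frac\e3+\frac\e3\le\e,
\end{align*}
so $\pi$ is $(K,\e)$-invariant.
\end{proof}

\end{document}
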